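\documentclass{amsart}
\usepackage{amssymb}\usepackage{amsmath}
\def\Tr{\operatorname{Tr}}\def\Id{\operatorname{Id}}\def\vol{\operatorname{vol}}
\def\sn{\operatorname{sn}}
\def\BB{{\mathcal{B}}}\def\BD{{\mathcal{B}_D}}\def\BN{{\mathcal{B}_N}}\def\Ba{{\mathcal{B}_a}}
\def\DD{{\mathcal{D}}}\def\NN{{\mathcal{N}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}

\begin{document}
\title[Patodi's theorem with boundary]{Patodi's theorem for manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Finitely many spectra of the Hodge Laplacian determine whether a compact Riemannian manifold with
arbitrary smooth boundary has constant scalar curvature, is Einstein, or has constant sectional
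curvature. In every dimension, three spectra determine a geodesic ball in a space form among all
compact manifolds with boundary. For geodesic discs, the Dirichlet and Neumann spectra suffice.
\end{abstract}
\maketitle

\section{Introduction}\label{sect-1}
One of the oldest uses of the heat trace is to recognize the most symmetric geometries from their
eigenvalues. Kac \cite{Ka66} observed that the Dirichlet spectrum determines a disc among plane
domains, because area and perimeter can be heard. Together with the isoperimetric inequality, the
same observation determines a ball among the domains of $\mathbb{R}^m$. On closed manifolds, the
work of McKean and Singer \cite{MS67}, Berger \cite{Be68}, Patodi \cite{Pa70} and Tanno \cite{Ta73}
showed how constant curvature can be read from the heat coefficients.

The two kinds of result have different hypotheses. In the first, the manifold has a boundary, but
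it is known in advance to be flat. In the second, the metric is arbitrary, but there is no
boundary. The purpose of this paper is to allow a boundary and an arbitrary metric at the same
time. We extend Patodi's theorem to all compact manifolds with boundary, and we characterize
geodesic balls spectrally within that class.

\subsection{Notation}\label{sect-1.1}
All manifolds are compact and connected, of dimension $m\ge2$, with smooth boundary. The boundary
is non-empty except in Section \ref{sect-1.3}. No orientation is assumed, and integrals are taken
with respect to the Riemannian measures.

Let $\{e_1,\dots,e_m\}$ be a local orthonormal frame, where $e_m$ is the inward unit normal along
$\partial M$. Indices $i,j,k,l$ run from $1$ to $m$, and $a,b,c$ run from $1$ to $m-1$. Repeated
indices other than $m$ are summed. A semicolon denotes covariant differentiation. Put
$R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$, so that $R_{1221}=1$ on the unit sphere. Let $\rho$ be the Ricci
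tensor and $\tau$ the scalar curvature. The second fundamental form and its trace are
$$L_{ab}=g(\nabla_{e_a}e_b,e_m)\quad\text{and}\quad H=L_{aa}\,.$$
The unit ball of $\mathbb{R}^m$ has $L=g$. We identify $1$-forms with vectors. We let $\hat L$ be
the endomorphism of $TM|_{\partial M}$ with $\hat Le_a=L_{ab}e_b$ and $\hat Le_m=He_m$.

\subsection{Boundary conditions}\label{sect-1.2}
Let $\Delta_p=d\delta+\delta d$ act on $p$-forms. The {\it Dirichlet condition} $\BD$ requires the
whole form to vanish on $\partial M$. A symmetric endomorphism $S$ over $\partial M$ defines the
{\it Robin condition}
$$\BB_S\phi:=(\nabla_{e_m}\phi+S\phi)|_{\partial M}=0\,.$$
A function $S$ acts by multiplication, and $S=0$ gives the {\it Neumann condition} $\BN$. The
{\it absolute condition} $\Ba$ requires the normal parts of $\phi$ and of $d\phi$ to vanish on
$\partial M$. On functions it is the Neumann condition. Each of these problems is self-adjoint with
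discrete spectrum. We say that two manifolds {\it share} $(\Delta_p,\BB)$ if the eigenvalues
coincide, with multiplicities. When $S$ involves $H$ or $L$, each manifold uses its own second
fundamental form.

\subsection{Closed manifolds}\label{sect-1.3}
Our starting point is the following result of Patodi \cite{Pa70}.

\begin{theorem}\label{thm-1.1}
Let $M$ and $M_0$ be closed manifolds on which $\Delta_p$ has the same spectrum for $p=0,1,2$. If
$M_0$ has constant scalar curvature, or is Einstein, or has constant sectional curvature, then the
same holds for $M$, with the same constant.
\end{theorem}

For constant sectional curvature, degrees $0$ and $1$ are enough. Tanno \cite{Ta73} showed that
degree $0$ is enough when $m\le5$. We refer to Liu, Xu and Zhi \cite{LXZ26} for the later history
and for a recent characterization of real projective space by a single spectrum.

\subsection{Manifolds with boundary}\label{sect-1.4}
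Theorem \ref{thm-1.1} is proved by showing that the integrals of $\tau^2$, $|\rho|^2$ and $|R|^2$
are spectral invariants. When there is a boundary, the heat coefficient that contains these
integrals also contains boundary integrals such as $\int_{\partial M}H\tau$ and
$\int_{\partial M}\tau_{;m}$. These have no sign, and the interior integrals do not control them.

The earlier results known to us restrict the curvature of the competing manifold. The closest is
due to Park \cite{Pk04}. Within the class of Einstein manifolds with a prescribed Einstein
constant, Park showed that pairs of spectra detect properties such as being totally geodesic or
umbilic for the boundary. Our use of the coefficient $b_3$ in Section \ref{sect-5} follows that
paper. For the Steklov problem, balls have been characterized among Euclidean domains by
Polterovich and Sher \cite{PS15} in dimension three and by Speciel \cite{Sp26} in general.

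\subsection{The curvature of the interior}\label{sect-1.5}
The first main result removes every assumption on the competitor. It also makes no assumption on
the boundary of the model.

\begin{theorem}\label{thm-1.2}
Suppose that $M$ and $M_0$ share the following ten problems:
\begin{enumerate}
\item $\Delta_0$ with the conditions $\BD$, $\BN$, $\BB_H$ and $\BB_{-H}$.
\item $\Delta_1$ with the conditions $\BD$, $\BN$, $\BB_H$, $\BB_{-\hat L}$ and $\Ba$.
\item $\Delta_2$ with the condition $\BD$.
\end{enumerate}
Then the integrals of $1$, $\tau$, $\tau^2$, $|\rho|^2$ and $|R|^2$ over $M$ equal those over
$M_0$. If $M_0$ has constant scalar curvature, or is Einstein, or has constant sectional curvature,
then the same holds for $M$, with the same constant.
\end{theorem}

\begin{corollary}\label{cor-1.3}
In {\rm Theorem \ref{thm-1.2}}, let $M_0$ be a domain in $\mathbb{R}^m$. Then $M$ is flat with
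trivial holonomy. If $H^1(M_0;\mathbb{R})=0$, then $M$ can be isometrically immersed in
$\mathbb{R}^m$.
\end{corollary}

\subsection{Geodesic balls}\label{sect-1.6}
Far fewer spectra are needed when the boundary of the model is umbilic. We say that a manifold is of
{\it type} $(c,h)$ if it has constant sectional curvature $c$ and if $L=hg$ for a constant $h$. By a
{\it geodesic ball} we mean a closed metric ball in the simply connected space of constant
curvature $c$, of radius less than $\pi/\sqrt c$ when $c>0$. Geodesic balls are of type $(c,h)$,
and so are hyperbolic manifolds with totally geodesic boundary. Our second main result is:

\begin{theorem}\label{thm-1.4}
Let $M_0$ be of type $(c,h)$, and let $M$ share $(\Delta_0,\BD)$ and $(\Delta_0,\BN)$ with $M_0$.
Assume any one of the following:
\begin{enumerate}
\item The manifolds share $(\Delta_1,\BD)$.
\item The manifolds share $(\Delta_1,\Ba)$, and $h\int_M\{\tau-m(m-1)c\}\le0$.
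\item $m\le5$, and the manifolds share $(\Delta_0,\BB_s)$ for one constant $s\ne0$.
\item $m=2$, and $M_0$ is diffeomorphic to a disc.
\end{enumerate}
Then $M$ is of type $(c,h)$. If $M_0$ is a geodesic ball, then $M$ is isometric to $M_0$.
\end{theorem}

By Case (1), three spectra determine every Euclidean, hyperbolic or spherical ball among all compact
manifolds with boundary. By Case (4), the Dirichlet and Neumann spectra determine the flat disc
among all compact surfaces. The inequality in Case (2) is automatic when $h=0$, and this gives:

\begin{corollary}\label{cor-1.5}
In every dimension $m\ge2$, the hemisphere is determined by the spectra of $(\Delta_p,\Ba)$ for
$p=0,1,m$.
\end{corollary}

We do not claim that the lists of spectra are minimal. For $m\ge3$ and $h\ne0$, we do not know
whether the absolute spectra alone suffice. We also leave open whether the scalar Dirichlet
spectrum alone determines a ball among all manifolds. Some single spectra do fail: in the middle
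degree, Gordon and Rossetti \cite{GR03} showed that an even dimensional hemisphere is isospectral to
real projective space.

The paper is organized as follows. Section \ref{sect-2} specializes the heat coefficients for mixed
boundary conditions to our problems. Only seven boundary integrals turn out to accompany the
quadratic curvature terms. In Section \ref{sect-3} we recover them one at a time and prove Theorem
\ref{thm-1.2}. Section \ref{sect-4} expresses the total geodesic curvature of a disc through zeta
determinants. Section \ref{sect-5} treats umbilic boundaries, and Section \ref{sect-6} identifies
the geodesic balls.

\section{Local formulas}\label{sect-2}
\subsection{Mixed boundary conditions}
Let $D=\nabla^*\nabla-E$ act on a vector bundle whose connection has curvature
$\Omega_{ij}$. Let $\chi$ be a symmetric involution of the bundle over $\partial M$, and put
$\Pi_\pm=\frac12(1\pm\chi)$. Let $S$ be a symmetric endomorphism with $S=\Pi_+S\Pi_+$. The
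associated mixed boundary condition $\BB$ is
$$\Pi_-\phi=0\quad\text{and}\quad\Pi_+\nabla_{e_m}\phi+S\phi=0\quad\text{on}\quad\partial M\,.$$
Dirichlet conditions correspond to $\chi=-1$, and Robin conditions to $\chi=1$. We write $\chi_{:a}$
for the covariant derivative of $\chi$ along the boundary.

The following formulas are due to Branson and Gilkey \cite{BG90}, with a correction by Vassilevich
\cite{Va95}; see also \cite{Gi04,Va03}. We have removed the numerical prefactors. We have also
applied the divergence theorem to the total derivatives that are usually included in $b_4$.

\begin{theorem}\label{thm-2.1}
As $t\downarrow0$, one has $\Tr_{L^2}e^{-tD_\BB}\sim\sum_{k\ge0}c_{k,m}b_k(D,\BB)t^{(k-m)/2}$, where
the $c_{k,m}$ are non-zero universal constants and
\begin{align*}
b_0&=\int_M\Tr\{\Id\},\qquad b_1=\int_{\partial M}\Tr\{\chi\},\\
b_2&=\int_M\Tr\{6E+\tau\}+\int_{\partial M}\Tr\{2H+12S\},\\
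b_3&=\int_{\partial M}\Tr\big\{96\chi E+16\chi\tau-8\chi\rho_{mm}+(13\Pi_+-7\Pi_-)H^2\\
&\qquad+(2\Pi_++10\Pi_-)|L|^2+96SH+192S^2-12\chi_{:a}\chi_{:a}\big\},\\
b_4&=\int_M\Tr\big\{60\tau E+180E^2+30\Omega_{ij}\Omega_{ij}+5\tau^2-2|\rho|^2+2|R|^2\big\}\\
&\quad+\int_{\partial M}\Tr\big\{180\chi E_{;m}+30\chi\tau_{;m}+120EH+20\tau H\\
&\qquad+4R_{amam}H-12R_{ambm}L_{ab}+4R_{abcb}L_{ac}\\
&\qquad+\tfrac1{21}(280\Pi_++40\Pi_-)H^3+\tfrac1{21}(168\Pi_+-264\Pi_-)H|L|^2\\
&\qquad+\tfrac1{21}(224\Pi_++320\Pi_-)L_{ab}L_{bc}L_{ac}\\
&\qquad+720SE+120S\tau+144SH^2+48S|L|^2+480S^2H+480S^3\\
&\qquad+60\chi\chi_{:a}\Omega_{am}-12\chi_{:a}\chi_{:a}H-24\chi_{:a}\chi_{:b}L_{ab}
-120\chi_{:a}\chi_{:a}S\big\}\,.
\end{align*}
\end{theorem}

In particular, manifolds that share $(\Delta_0,\BN)$ have the same dimension, the same volume and
the same boundary volume. If they share $(\Delta_p,\BB)$, they have the same coefficients
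$b_k(\Delta_p,\BB)$.

\subsection{Differential forms}
On functions, $E$ and $\Omega$ vanish. On $1$-forms, the Weitzenb\"ock formula gives
$$E=-\rho\quad\text{and}\quad\Tr\{\Omega_{ij}\Omega_{ij}\}=-|R|^2\,.$$
On $2$-forms one has \cite{Pa70}
\begin{gather*}
\Tr\{E\}=-(m-2)\tau,\qquad\Tr\{\Omega_{ij}\Omega_{ij}\}=-(m-2)|R|^2,\\
\Tr\{E^2\}=\tau^2+(m-6)|\rho|^2+|R|^2\,.
\end{gather*}
The absolute condition on $1$-forms is the mixed condition with $\chi=1-2e_m\otimes e_m$ and with
$S=-L$ on the tangential part. The next lemma collects the traces that this produces.

\begin{lemma}\label{lem-2.2}
For $(\Delta_1,\Ba)$ we have:
\begin{enumerate}
\item $\Tr\{\chi E\}=-(\tau-2\rho_{mm})$ and $\Tr\{SE\}=L_{ab}\rho_{ab}$.
\item $\Tr\{\chi_{:a}\chi_{:b}\}=8L_{ac}L_{bc}$ and
$\Tr\{\chi_{:a}\chi_{:a}S\}=-4L_{ab}L_{bc}L_{ac}$.
\item $\Tr\{\chi\chi_{:a}\Omega_{am}\}=-4L_{ab}R_{ammb}$.
\item $\int_{\partial M}\Tr\{\chi E_{;m}\}=2\int_{\partial M}\{H\rho_{mm}-L_{ab}\rho_{ab}\}$.
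\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is immediate. Since $\nabla_{e_a}e_m=-L_{ab}e_b$, we have
$$\chi_{:a}=2L_{ab}(e_b\otimes e_m+e_m\otimes e_b),\qquad
\chi\chi_{:a}=2L_{ab}(e_b\otimes e_m-e_m\otimes e_b)\,.$$
The first identity gives Assertion (2). The second gives
$\Tr\{\chi\chi_{:a}\Omega_{am}\}=2L_{ab}(R_{ambm}-R_{ammb})$, which is Assertion (3).

By the contracted Bianchi identity,
$$\Tr\{\chi E_{;m}\}=-(\tau_{;m}-2\rho_{mm;m})=-2\rho_{am;a}\,.$$
Let $Z$ be the tangential vector field $\rho_{am}e_a$. Then
$\rho_{am;a}=\operatorname{div}_{\partial M}Z-H\rho_{mm}+L_{ab}\rho_{ab}$. Integration over
$\partial M$ gives Assertion (4).
\end{proof}

Substituting in Theorem \ref{thm-2.1}, we obtain the coefficients of low order.

\begin{lemma}\label{lem-2.3}
Let $S$ be a function on $\partial M$. Then:
\begin{enumerate}
\item $b_2(\Delta_0,\BD)=\int_M\tau+2\int_{\partial M}H$.
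\item $b_2(\Delta_1,\BD)=m\,b_2(\Delta_0,\BD)-6\int_M\tau$.
\item $b_3(\Delta_0,\BB_S)=\int_{\partial M}\{16\tau-8\rho_{mm}+13H^2+2|L|^2+96SH+192S^2\}$.
\item $b_3(\Delta_0,\BD)=\int_{\partial M}\{-16\tau+8\rho_{mm}-7H^2+10|L|^2\}$.
\item $b_3(\Delta_1,\BD)=m\,b_3(\Delta_0,\BD)+96\int_{\partial M}\tau$.
\item $b_3(\Delta_1,\Ba)=(m-1)b_3(\Delta_0,\BN)+b_3(\Delta_0,\BD)$

\qquad$-96\int_{\partial M}\{\tau-2\rho_{mm}+H^2-|L|^2\}$.
\end{enumerate}
\end{lemma}

\subsection{The coefficient $b_4$}
We introduce three interior integrals:
\begin{align*}
I_0&=\int_M\{5\tau^2-2|\rho|^2+2|R|^2\},\\
I_1&=30\int_M\{-2\tau^2+6|\rho|^2-|R|^2\},\\
I_2&=180\int_M\{\tau^2-4|\rho|^2+|R|^2\}\,.
\end{align*}
We also introduce seven boundary integrals:
\begin{gather*}
J_1=\int_{\partial M}H^3,\qquad J_2=\int_{\partial M}H\tau,\qquad J_3=\int_{\partial M}H|L|^2,\\
J_4=\int_{\partial M}\tau_{;m},\qquad J_5=\int_{\partial M}L_{ab}L_{bc}L_{ac},\\
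J_6=\int_{\partial M}\{H\rho_{mm}+L_{ab}\rho_{ab}\},\qquad J_7=\int_{\partial M}L_{ab}R_{ammb}\,.
\end{gather*}
The two summands of $J_6$ are independent invariants, but only their sum occurs below. Put
$\NN=b_4(\Delta_0,\BN)$ and $\DD=b_4(\Delta_0,\BD)$.

\begin{lemma}\label{lem-2.4}
Let $S$ be a function on $\partial M$. Then:
\begin{enumerate}
\item $\NN=I_0+20J_2+30J_4-4J_6+16J_7+\frac1{21}(280J_1+168J_3+224J_5)$.
\item $\NN-\DD=60J_4+\frac{16}7(5J_1+9J_3-2J_5)$.
\item $b_4(\Delta_0,\BB_S)=\NN+\int_{\partial M}S\{120\tau+144H^2+48|L|^2+480SH+480S^2\}$.
\item $b_4(\Delta_1,\BB_S)=m\,b_4(\Delta_0,\BB_S)+I_1-120J_2-180J_4-720\int_{\partial M}S\tau$.
\item $b_4(\Delta_1,\BD)=m\DD+I_1-120J_2+180J_4$.
\item $b_4(\Delta_1,\BB_{-\hat L})=b_4(\Delta_1,\BN)-288J_1-240J_2+384J_3-480J_5+720J_6$.
\item $b_4(\Delta_1,\Ba)=(m-1)\NN+\DD+I_1$

\qquad$-144J_1-240J_2+336J_3-192J_5+360J_6-240J_7$.
\item $b_4(\Delta_2,\BD)=\binom m2\DD+(m-2)(I_1-120J_2+180J_4)+I_2$.
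\end{enumerate}
\end{lemma}

\begin{proof}
We have $R_{amam}=-\rho_{mm}$, $R_{ambm}=-R_{ammb}$ and $R_{abcb}=R_{ammc}-\rho_{ac}$. Hence
$$\int_{\partial M}\{4R_{amam}H-12R_{ambm}L_{ab}+4R_{abcb}L_{ac}\}=-4J_6+16J_7\,.$$
Assertions (1), (2) and (3) follow. In Assertions (4), (5) and (8), the involution $\chi$ is $\pm1$
and $S$ is scalar. The terms free of $E$ and $\Omega$ therefore contribute the rank of the bundle
times the scalar coefficient. The other terms are evaluated with the traces listed before Lemma
\ref{lem-2.2}.

For Assertion (6), take $\chi=1$ and $S=-\hat L$. Then
\begin{gather*}
\Tr\{SE\}=H\rho_{mm}+L_{ab}\rho_{ab},\qquad\Tr\{S\}=-2H,\\
\Tr\{S^2\}=H^2+|L|^2,\qquad\Tr\{S^3\}=-H^3-L_{ab}L_{bc}L_{ac}\,.
\end{gather*}
The terms that involve $S$ contribute
$$720J_6-240J_2-288J_1-96J_3+480(J_1+J_3)-480(J_1+J_5)\,.$$

For Assertion (7), the terms free of $E$, $\Omega$, $S$ and $\chi_{:a}$ give $(m-1)\NN+\DD$. The
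remaining interior terms give $I_1$. By Lemma \ref{lem-2.2}, the remaining boundary terms are:
$$\begin{array}{ll}
180\chi E_{;m}+720SE:&360J_6,\\
120EH+120S\tau:&-240J_2,\\
144SH^2+48S|L|^2:&-144J_1-48J_3,\\
480S^2H+480S^3:&480J_3-480J_5,\\
60\chi\chi_{:a}\Omega_{am}:&-240J_7,\\
-12\chi_{:a}\chi_{:a}H-24\chi_{:a}\chi_{:b}L_{ab}:&-96J_3-192J_5,\\
-120\chi_{:a}\chi_{:a}S:&480J_5\,.
\end{array}$$
Their sum is the stated expression.
\end{proof}

\begin{remark}
Surfaces provide a check on Assertion (7). When $m=2$, we have $I_1=0$, $J_1=J_3=J_5$ and
$J_2=J_6=2J_7$. The formula then reduces to $b_4(\Delta_1,\Ba)=\NN+\DD$, as the Hodge decomposition
requires.
\end{remark}

\section{Separating the interior from the boundary}\label{sect-3}
We say that a quantity {\it agrees} if it has the same value for $M$ and for $M_0$.

\begin{lemma}\label{lem-3.1}
Under the hypotheses of {\rm Theorem \ref{thm-1.2}}, the integrals $J_1,\dots,J_7$ and
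$I_0,I_1,I_2$ agree.
\end{lemma}

\begin{proof}
The formulas of Lemma \ref{lem-2.4} form a triangular system. By Assertion (3),
$$b_4(\Delta_0,\BB_H)+b_4(\Delta_0,\BB_{-H})-2\NN=960J_1\,,$$
so $J_1$ agrees. Assertion (4), with $S=H$ and with $S=0$, gives
$$b_4(\Delta_1,\BB_H)-b_4(\Delta_1,\BN)-m\{b_4(\Delta_0,\BB_H)-\NN\}=-720J_2\,,$$
so $J_2$ agrees. Returning to Assertion (3), we have
$$b_4(\Delta_0,\BB_H)-\NN=1104J_1+120J_2+48J_3\,,$$
so $J_3$ agrees. Assertions (4) and (5) give
$$b_4(\Delta_1,\BN)-b_4(\Delta_1,\BD)-m(\NN-\DD)=-360J_4\,,$$
so $J_4$ agrees.

Each further step introduces one new integral with a non-zero coefficient. Assertion (2) gives
$J_5$, Assertion (5) gives $I_1$, Assertion (6) gives $J_6$, and Assertion (7) gives $J_7$.
Finally, Assertion (1) gives $I_0$ and Assertion (8) gives $I_2$.
\end{proof}

Let $R^c_{ijkl}=c(\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl})$ be the curvature tensor of
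constant curvature $c$.

\begin{lemma}\label{lem-3.2}
Let $Q(R)=\alpha\tau^2+\beta|\rho|^2+\gamma|R|^2$ be positive definite on algebraic curvature
tensors. Suppose that $\vol(M)$, $\int_M\tau$ and $\int_MQ(R)$ agree. If $M_0$ has constant
sectional curvature $c$, then so does $M$.
\end{lemma}

\begin{proof}
Expanding the square gives
$$Q(R-R^c)=Q(R)-2c\{m(m-1)\alpha+(m-1)\beta+2\gamma\}\tau+Q(R^c)\,.$$
Thus $\int_MQ(R-R^c)$ agrees. It vanishes for $M_0$, and so $R=R^c$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.2}]
The volume agrees, and $\int_M\tau$ agrees by Lemma \ref{lem-2.3} (2). The matrix that expresses
$(I_0,I_1/30,I_2/180)$ in terms of the integrals of $\tau^2$, $|\rho|^2$ and $|R|^2$ has
$$\det\begin{pmatrix}5&-2&2\\-2&6&-1\\1&-4&1\end{pmatrix}=12\,.$$
By Lemma \ref{lem-3.1}, these three integrals agree. Consequently $\int_M(\tau-\lambda)^2$ and
$\int_M|\rho-\lambda g|^2$ agree for every constant $\lambda$. This proves the assertions on
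constant scalar curvature and on Einstein metrics. The assertion on sectional curvature follows
from Lemma \ref{lem-3.2} with $Q(R)=|R|^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-1.3}]
By Theorem \ref{thm-1.2}, $M$ is flat. On a flat manifold $\Delta_1=\nabla^*\nabla$, so the kernel
of $(\Delta_1,\BN)$ consists of the parallel $1$-forms. This kernel has dimension $m$ on $M_0$, and
hence also on $M$. Thus $M$ has a parallel orthonormal coframe $\{\omega_i\}$.

The dimension of the kernel of $(\Delta_1,\Ba)$ is the first Betti number. If this vanishes for
$M_0$, then it vanishes for $M$, and the closed forms $\omega_i$ are exact. Their primitives are the
components of an isometric immersion.
\end{proof}

\section{Zeta determinants on a disc}\label{sect-4}
On a surface, $b_2$ sees the total geodesic curvature only through the Gauss--Bonnet formula. To
isolate it we use a non-local invariant. Let $\zeta_D(z)$ and $\zeta_N(z)$ be the zeta functions
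formed from the positive Dirichlet and Neumann eigenvalues of $\Delta_0$. The next lemma follows
from the conformal variation formula of Polyakov and Alvarez \cite{Al83,OPS88}; see also Weisberger
\cite{We87}. We include the derivation in order to fix the signs.

\begin{lemma}\label{lem-4.1}
The following number is the same for all Riemannian metrics on the closed $2$-disc:
$$\Theta:=\zeta_N'(0)-\zeta_D'(0)+\log\vol(M)+\frac1{2\pi}\int_{\partial M}H\,.$$
\end{lemma}

\begin{proof}
By uniformization, it is enough to show that $\Theta$ is constant along $g_u=e^{2uF}g$ for every
$F\in C^\infty(M)$. All the quantities below refer to $g_u$. Let $\chi=1$ for Neumann conditions
and $\chi=-1$ for Dirichlet conditions. By \cite{BG90}, the constant term in the expansion of
$\Tr_{L^2}(Fe^{-t\Delta_0})$ is
$$a(F)=\frac1{24\pi}\Big\{\int_MF\tau+\int_{\partial M}(2FH+3\chi F_{;m})\Big\}\,.$$
Both boundary conditions are independent of $u$, and $\partial_u\Delta_0=-2F\Delta_0$. Let $P$ be
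the orthogonal projection on the kernel. Then
$\partial_u\zeta(z)=2z\Tr_{L^2}\{F(1-P)\Delta_0^{-z}\}$ for large $\operatorname{Re}z$.
Continuing to $z=0$ gives the variation formula
$$\partial_u\zeta'(0)=2a(F)-2\Tr_{L^2}(FP)\,.$$
For Dirichlet conditions, $P=0$. For Neumann conditions,
$$2\Tr_{L^2}(FP)=\frac2{\vol(M)}\int_MF=\partial_u\log\vol(M)\,.$$
Therefore
$$\partial_u\{\zeta_N'(0)-\zeta_D'(0)+\log\vol(M)\}=\frac1{2\pi}\int_{\partial M}F_{;m}\,.$$
The conformal change of geodesic curvature gives
$\partial_u\int_{\partial M}H=-\int_{\partial M}F_{;m}$. Hence $\partial_u\Theta=0$.
\end{proof}

\section{Umbilic boundaries}\label{sect-5}
In this section we assume the hypotheses of Theorem \ref{thm-1.4} and prove that $M$ is of type
$(c,h)$. Cases (1)--(4) are those of the theorem.

\subsection{The second fundamental form}
The ambient curvature cancels from the sum of the Dirichlet and Neumann coefficients $b_3$. For
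this reason no Einstein hypothesis is needed in the next lemma.

\begin{lemma}\label{lem-5.1}
We have $L=hg$ on $\partial M$, and $\int_M\tau$ agrees.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-2.3} (1), (3) and (4), the following quantities agree:
\begin{equation}\label{eqn-5.a}
\int_M\tau+2\int_{\partial M}H\qquad\text{and}\qquad\int_{\partial M}\{H^2+2|L|^2\}\,.
\end{equation}
Consider the non-negative function
\begin{align*}
\delta&:=(H-(m-1)h)^2+2|L-hg|^2\\
&\phantom{:}=H^2+2|L|^2-2(m+1)hH+(m^2-1)h^2\,.
\end{align*}
It vanishes on $\partial M_0$. Subtracting its integrals over the two boundaries and using
(\ref{eqn-5.a}), we find
\begin{equation}\label{eqn-5.b}
\int_{\partial M}\delta=2(m+1)h\Big\{\int_{\partial M_0}H-\int_{\partial M}H\Big\}
=(m+1)h\Big\{\int_M\tau-\int_{M_0}\tau\Big\}\,.
\end{equation}
We claim that this number is at most zero.

In Case (1), $\int_M\tau$ agrees by Lemma \ref{lem-2.3} (2). In Case (2), the claim is the
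hypothesis, since the volumes agree. In Case (3), Lemma \ref{lem-2.3} (3) gives
$$b_3(\Delta_0,\BB_s)-b_3(\Delta_0,\BN)=96s\int_{\partial M}H+192s^2\vol(\partial M)\,,$$
so $\int_{\partial M}H$ agrees. In Case (4), the first quantity in (\ref{eqn-5.a}) is $4\pi$ times
the Euler characteristic. Thus $M$ has Euler characteristic $1$ and is a disc. Lemma \ref{lem-4.1}
then shows that $\int_{\partial M}H$ agrees.

This proves the claim. By (\ref{eqn-5.b}), we have $\delta=0$, and so $L=hg$. In particular
$\int_{\partial M}H$ agrees, and by (\ref{eqn-5.a}) so does $\int_M\tau$.
\end{proof}

\subsection{The curvature along the boundary}
Since $L=hg$ with $h$ constant, the boundary terms of $b_4$ are now controlled by integrals of lower
order.

\begin{lemma}\label{lem-5.2}
The integrals $J_1,\dots,J_7$ and $I_0$ agree. In Cases {\rm(1)} and {\rm(2)}, so does $I_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-5.1}, the integral over the boundary of any polynomial invariant of $L$ agrees.
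This applies to $J_1$, $J_3$ and $J_5$. By Lemma \ref{lem-2.3} (4),
$\int_{\partial M}(2\tau-\rho_{mm})$ agrees as well. Each case supplies a second, independent
relation:
\begin{itemize}
\item In Case (1), $\int_{\partial M}\tau$ agrees by Lemma \ref{lem-2.3} (5).
\item In Case (2), $\int_{\partial M}(\tau-2\rho_{mm})$ agrees by Lemma \ref{lem-2.3} (6).
\item In Case (3), $\int_{\partial M}\tau$ agrees by Lemma \ref{lem-2.4} (3) with $S=s$.
\item In Case (4), $\tau=2\rho_{mm}$ identically.
\end{itemize}
Hence $\int_{\partial M}\tau$ and $\int_{\partial M}\rho_{mm}$ both agree. So do
$$J_2=(m-1)h\int_{\partial M}\tau,\qquad J_6=h\int_{\partial M}\{\tau+(m-2)\rho_{mm}\},\qquad
J_7=h\int_{\partial M}\rho_{mm}\,.$$
Lemma \ref{lem-2.4} (2) now gives $J_4$, and Lemma \ref{lem-2.4} (1) gives $I_0$. The integral
$I_1$ is given by Lemma \ref{lem-2.4} (5) in Case (1), and by Lemma \ref{lem-2.4} (7) in Case (2).
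\end{proof}

\subsection{The curvature of the interior}
The rest of the argument is that of Patodi and Tanno. In Cases (1) and (2), we apply Lemma
\ref{lem-3.2} to the integrand of
$$I_0+\tfrac1{30}I_1=\int_M\{3\tau^2+4|\rho|^2+|R|^2\}\,.$$
In Cases (3) and (4), we apply it to the integrand of $I_0$. This equals $6\tau^2$ if $m=2$. If
$m\ge3$, let $W$ be the Weyl tensor and let $\rho^\circ$ be the trace-free Ricci tensor. Then
$$5\tau^2-2|\rho|^2+2|R|^2=2|W|^2+\frac{12-2m}{m-2}|\rho^\circ|^2
+\Big(5-\frac2m+\frac4{m(m-1)}\Big)\tau^2\,,$$
which is positive definite for $m\le5$. In all four cases, $M$ has constant sectional curvature $c$.
Thus $M$ is of type $(c,h)$.

\section{Geodesic balls}\label{sect-6}
The following lemma completes the proof of Theorem \ref{thm-1.4}. It is an equality case of the
volume comparison of Heintze and Karcher \cite{HK78}; compare Kasue \cite{Ks83}. In constant
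curvature it has a short direct proof.

\begin{lemma}\label{lem-6.1}
Let $M_0$ be a geodesic ball of type $(c,h)$. If $M$ is of type $(c,h)$, and if the dimension, the
volume and the boundary volume agree, then $M$ is isometric to $M_0$.
\end{lemma}

\begin{proof}
Let $r_0$ be the radius of $M_0$. Let $\sn$ solve $\sn''+c\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$.
Then $h=\sn'(r_0)/\sn(r_0)$. Put
$$f(r)=\sn(r_0-r)/\sn(r_0)\,.$$
This function is positive on $[0,r_0)$, vanishes at $r_0$, and satisfies $f(0)=1$ and $f'(0)=-h$.

For $y\in\partial M$, let $\gamma_y$ be the inward normal geodesic and put $\Psi(y,r)=\gamma_y(r)$.
Let $v\in T_y\partial M$, and let $v(r)$ be its parallel translate along $\gamma_y$. The Jacobi
equation gives $d\Psi(v)=f(r)v(r)$. So the first focal point of $\partial M$ along $\gamma_y$, if it
is reached, is at distance $r_0$.

Let $\ell(y)$ be the largest $r$ for which $\gamma_y|_{[0,r]}$ realizes the distance to the
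boundary. Then $\ell(y)\le r_0$. The map $\Psi$ is injective on $\{r<\ell(y)\}$, and the image of
this set has full measure in $M$. Consequently
$$\vol(M)=\int_{\partial M}\int_0^{\ell(y)}f(r)^{m-1}\,dr\,dy
\le\vol(\partial M)\int_0^{r_0}f(r)^{m-1}\,dr=\vol(M_0)\,.$$
Equality holds, so $\ell=r_0$ almost everywhere. The set where $\ell=r_0$ is closed, and hence
$\ell=r_0$ everywhere.

Let $\Sigma$ be a component of $\partial M$. Since $f(r_0)=0$, the map $\Psi(\cdot,r_0)$ sends
$\Sigma$ to a single interior point $o$. Define a map $\nu$ from $\Sigma$ to the unit sphere of
$T_oM$ by $\nu(y)=-\gamma_y'(r_0)$. Its differential is $v\mapsto-f'(r_0)v(r_0)$, which is
invertible. It is injective, because $\nu(y)$ determines $\gamma_y$. As $\Sigma$ is compact and the
sphere is connected, $\nu$ is a diffeomorphism.

It follows that $\exp_o(r\nu(y))=\Psi(y,r_0-r)$ is defined for $0\le r\le r_0$. On the closed ball
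of radius $r_0$ in $T_oM$, this map is an injective local diffeomorphism taking boundary to
boundary. Its image is open and closed in $M$, so it is a diffeomorphism onto $M$. Since the
curvature is $c$, the metric in these polar coordinates is $dr^2+\sn(r)^2g_{S^{m-1}}$. This is the
metric of $M_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-1.5}]
The problem $(\Delta_0,\Ba)$ is the Neumann problem. The problem $(\Delta_m,\Ba)$ is posed on a
line bundle, with $E=0$, $\Omega=0$ and $\chi=-1$. By Theorem \ref{thm-2.1}, it has the same
coefficients $b_0,\dots,b_4$ as $(\Delta_0,\BD)$, whether or not $M$ is orientable. The proof of
Case (2) of Theorem \ref{thm-1.4} uses the Dirichlet spectrum only through these coefficients. It
therefore applies to the hemisphere, for which $h=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al83} O. Alvarez, Theory of strings with boundaries: fluctuations, topology and quantum
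geometry, {\it Nuclear Phys. B} {\bf216} (1983), 125--184.
\bibitem{Be68} M. Berger, Le spectre des vari\'et\'es riemanniennes, {\it Rev. Roumaine Math. Pures
Appl.} {\bf13} (1968), 915--931.
\bibitem{BG90} T. Branson and P. Gilkey, The asymptotics of the Laplacian on a manifold with
boundary, {\it Comm. Partial Differential Equations} {\bf15} (1990), 245--272.
\bibitem{Gi04} P. Gilkey, {\it Asymptotic formulae in spectral geometry}, Chapman \& Hall/CRC, Boca
Raton, 2004.
\bibitem{GR03} C. Gordon and J. P. Rossetti, Boundary volume and length spectra of Riemannian
manifolds: what the middle degree Hodge spectrum doesn't reveal, {\it Ann. Inst. Fourier} {\bf53}
(2003), 2297--2314.
\bibitem{HK78} E. Heintze and H. Karcher, A general comparison theorem with applications to volume
estimates for submanifolds, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf11} (1978), 451--470.
\bibitem{Ka66} M. Kac, Can one hear the shape of a drum?, {\it Amer. Math. Monthly} {\bf73} (1966),
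1--23.
\bibitem{Ks83} A. Kasue, Ricci curvature, geodesics and some geometric properties of Riemannian
manifolds with boundary, {\it J. Math. Soc. Japan} {\bf35} (1983), 117--131.
\bibitem{LXZ26} K. Liu, H. Xu and Y. Zhi, Real projective space is determined by the spectrum on
forms of any one degree, arXiv:2612.23989.
\bibitem{MS67} H. P. McKean and I. M. Singer, Curvature and the eigenvalues of the Laplacian,
{\it J. Differential Geom.} {\bf1} (1967), 43--69.
\bibitem{OPS88} B. Osgood, R. Phillips and P. Sarnak, Extremals of determinants of Laplacians,
{\it J. Funct. Anal.} {\bf80} (1988), 148--211.
\bibitem{Pk04} J. H. Park, Spectral geometry of Einstein manifolds with boundary, {\it J. Korean
Math. Soc.} {\bf41} (2004), 875--882.
\bibitem{Pa70} V. K. Patodi, Curvature and the fundamental solution of the heat operator,
{\it J. Indian Math. Soc.} {\bf34} (1970), 269--285.
\bibitem{PS15} I. Polterovich and D. Sher, Heat invariants of the Steklov problem, {\it J. Geom.
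Anal.} {\bf25} (2015), 924--950.
\bibitem{Sp26} R. Speciel, Geometric rigidity from the Dirichlet-to-Neumann operator,
arXiv:2608.05577.
\bibitem{Ta73} S. Tanno, Eigenvalues of the Laplacian of Riemannian manifolds, {\it T\^ohoku Math.
J.} {\bf25} (1973), 391--403.
\bibitem{Va95} D. Vassilevich, Vector fields on a disk with mixed boundary conditions, {\it J. Math.
Phys.} {\bf36} (1995), 3174--3182.
\bibitem{Va03} D. Vassilevich, Heat kernel expansion: user's manual, {\it Phys. Rep.} {\bf388}
(2003), 279--360.
\bibitem{We87} W. Weisberger, Conformal invariants for determinants of Laplacians on Riemann
surfaces, {\it Comm. Math. Phys.} {\bf112} (1987), 633--638.
\end{thebibliography}
\end{document}
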